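\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\bG}{\overline G}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}

\title{Edge-Disjoint Cliques at Intermediate and High Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi_r(n,k)$ be the number of edge-disjoint copies of $K_r$ guaranteed in an $n$-vertex graph whose size exceeds the Tur\'an number by $k$. For every sufficiently large fixed $r$, we determine $\phi_r(n,k)$ up to $o(n^2)$ for all $k\ge n^2r^{-3/2}\log r$. This interval ends at the complete graph and omits only a fraction $O(r^{-1/2}\log r)$ of the possible values of $k$. Two constructions are extremal. One is a clique joined to independent sets of equal size, whose number depends on the density. The other has a few vertices of low degree that lie in no $K_r$. The change occurs at an edge density just below $1-(r-1)^{-2}$, where the largest possible number of uncovered edges passes from order $r^{-5/2}n^2$ to order $n^2/r$. The fractional lower bound holds for every $n$ without an error term. We prove it by combining the optimality conditions of a worst counterexample with a random process that samples cliques.
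\end{abstract}

\section{Introduction}

For a graph $G$, let $\nu_r(G)$ be the largest size of a family of edge-disjoint copies of $K_r$, and let $\nu_r^*(G)$ be its fractional relaxation. The largest $n$-vertex graph with $\nu_r(G)=0$ is the Tur\'an graph, which has $t_{r-1}(n)$ edges. Put
\[
 \phi_r(n,k)=\min\{\nu_r(G):|V(G)|=n,\ e(G)=t_{r-1}(n)+k\}.
\]
Here $k$ ranges from $0$ to about $n^2/(2r-2)$, and we call these values feasible. What is the limit of $\phi_r(n,k)/n^2$ at a given edge density?

Erd\H{o}s~\cite{Erdos} raised the problem for triangles. Gy\H{o}ri~\cite{Gyori} showed that $\phi_r(n,k)=k-O_r(k^2/n^2)$ for $k=o(n^2)$ and conjectured that $\phi_r(n,k)\ge(2/r-o(1))k$ in general. Balogh and Wigal~\cite{BW} confirmed this by proving that every graph with $n$ vertices and $(1-\mu)n^2/2$ edges satisfies
\begin{equation}\label{eq:BW}
 r(r-1)\nu_r^*(G)\ge\bigl(1-(r-1)\mu\bigr)n^2\qquad(r\ge3).
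\end{equation}
Bai, He, Ma and Yan~\cite{BHMY} found the constant in Gy\H{o}ri's error term and showed that $\phi_r(n,k)\sim k$ only when $k=o(n^2)$. These results give the limit at the two ends of the feasible range. The value at intermediate densities is left open in~\cite{BHMY}, and Balogh and Wigal offer no conjecture for it.

We determine this value for large $r$ outside a short initial segment. For $0\le\mu\le1/r$, define
\begin{align*}
 \lambda_0(\mu)&=\max\Bigl\{2ab:\ a,b\ge0,\ a+b\le1,\ \frac{a^2}{r-2}+b^2+2b(1-a-b)\le\mu\Bigr\},\\
 \lambda_s(\mu)&=1-\mu-\frac{r(r-1)}{(r-s)(r-s-1)}\bigl(1-\sqrt{s\mu}\bigr)^2\qquad(1\le s\le r-2),
\end{align*}
and let $\lambda(\mu)=\max_{0\le s\le r-2}\lambda_s(\mu)$.

\begin{theorem}\label{thm:main}
There is $r_0$ such that the following holds for every fixed $r\ge r_0$. If $k\ge n^2r^{-3/2}\log r$ is feasible and $\mu=1/(r-1)-2k/n^2$, then, as $n\to\infty$,
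\[
 \phi_r(n,k)=\frac{1-\mu-\lambda(\mu)}{r(r-1)}\,n^2+o(n^2).
\]
\end{theorem}

Thus a best packing leaves at most $\lambda(\mu)n^2/2+o(n^2)$ edges uncovered, and this is sharp. Lemma~\ref{lem:curve} describes the curve as $r$ grows. Write $\mu=a^2/(r-1)^2$. The maximum is $\lambda_0$ up to $a=1+(3^{-3/2}+o(1))r^{-3/2}$, and at $a=1$ only about $3^{-3/2}r^{-5/2}n^2$ edges need be left. For fixed $1<a<1+\sqrt2$, the answer is about $(a-1)n^2/r$. At the other end, an excess of $n^2r^{-3/2}\log r$ already forces a packing that covers about a quarter of all edges. There the true value exceeds the bound~\eqref{eq:BW} by a factor of order $\sqrt r/\log r$.

The lower bound comes from the following finite inequality.

\begin{theorem}\label{thm:frac}
Let $r\ge r_0$. Every graph $G$ with $n\ge1$ vertices and $(1-\mu)n^2/2$ edges, where $\mu\le1/r-r^{-3/2}\log r$, satisfies
\[
 r(r-1)\nu_r^*(G)\ge\bigl(1-\mu-\lambda(\mu)\bigr)n^2.
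\]
\end{theorem}

We do not compute $r_0$, and we do not settle small $r$ or the range $k<n^2r^{-3/2}\log r$. Some lower bound on $k$ is necessary, since $\phi_r(n,k)\le k$.

For graphs with a forbidden larger clique, sharp linear bounds are due to Liu and Zeng~\cite{LZ} and to He and Ma~\cite{HM}. Under a minimum degree condition, Montgomery~\cite{Mont} obtained fractional $K_r$-decompositions at degree $(1-1/(100r))n$. See~\cite{DHLP,DP} for recent work on that threshold.

Our proof follows the general plan of the clique density theorems of Razborov~\cite{Raz} and Reiher~\cite{Rei}, who study a worst counterexample through its first variation and its vertex neighborhoods. Optimality conditions for a fractional cover are used in~\cite{HM}, and symmetrization under an extra constraint is used by F\"uredi and Maleki~\cite{FM}. Since our bound is not linear in the number of edges, symmetrization does not lead to a complete multipartite graph as it does in~\cite{BW}. It only makes the complement of the reduced graph bipartite, and most of the proof deals with these remaining nonedges.

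Section~\ref{sec:upper} gives the constructions, and Section~\ref{sec:random} develops the random process. Theorem~\ref{thm:frac} is proved in Sections~\ref{sec:mid} and~\ref{sec:high}. Except in the proof of Theorem~\ref{thm:main}, asymptotic notation from now on refers to $r\to\infty$.

\section{The Upper Bound in Theorem~\ref{thm:main}}\label{sec:upper}

Each $\lambda_s$ comes from one construction. For $s\ge1$ it is a clique joined to a complete $s$-partite graph. Such graphs with $s=r-1$ are used in~\cite{BHMY}.

\begin{proof}[Proof of Theorem~\ref{thm:main} (Upper Bound)]
Changing $O_r(n)$ edges changes $\nu_r$ by $O_r(n)$, so we ignore rounding. For $s\ge1$, remove from $K_n$ the edges inside $s$ disjoint sets of size $\sqrt{\mu/s}\,n$. Every $K_r$ has at least $r-s$ vertices in the remaining clique, whose order is $(1-\sqrt{s\mu})n$. Counting the edges of this clique gives $r(r-1)\nu_r\le(1-\mu-\lambda_s(\mu))n^2$.

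For $s=0$, take $a,b$ attaining $\lambda_0(\mu)$. Let $A$ span a balanced complete $(r-2)$-partite graph of order $an$, let $B$ be an independent set of size $bn$, and let the other vertices form a clique $S$. Join $A$ to $B\cup S$. The $abn^2$ edges at $B$ lie in no $K_r$. Delete other edges until $(1-\mu)n^2/2$ remain. Then $r(r-1)\nu_r\le(1-\mu-2ab)n^2$.
\end{proof}

It is convenient to rescale by setting $\hl(M)=(r-1)^2\lambda(M/(r-1)^2)$, and likewise for $\hl_s$.

\begin{lemma}\label{lem:curve}
Fix $\varepsilon>0$, and write $\mu=M/(r-1)^2>0$ and $\sigma=1-r\mu$. In the following ranges, $\lambda$ has one-sided derivatives $0<\lambda'_-\le\lambda'_+$, and the estimates apply to both.
\begin{enumerate}
\item[(i)] If $M\le2$, then $\hl=\max\{\hl_0,\hl_1\}$, where
\[
 \hl_0(M)\sim\frac{2M}3\sqrt{\frac M{3r}},\qquad \hl_0'(M)\sim\sqrt{\frac M{3r}},\qquad
 \hl_1(a^2)=\frac{2(r-1)}{r-2}(a-1)(r-1-a).
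\]
\item[(ii)] If $1+\varepsilon\le M=o(r)$, then $\hl\sim2r(\sqrt{sM}-s)$ and $\hl'\sim r\sqrt{s/M}$ for an optimal $s$. Moreover, $1\le\sqrt{M/s}\le1+\sqrt2+o(1)$, and $s=1$ if $M\le5$.
\item[(iii)] If $r^{-1/2}\le\sigma\le1-\varepsilon$, then, up to factors $1+O(1/(r\sigma))$,
\[
 1-\mu-\lambda=\frac{(1+\sqrt\sigma)^2}4,\qquad 1+\lambda'=\frac{r(1+\sqrt\sigma)}{4\sqrt\sigma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For real $s\in[1,r-2]$, the derivative of $1-\mu-\lambda_s$ in $s$ has the sign of $2\sqrt{s/\mu}-s-r'$ for some $r'\in[r-1,r]$. Hence the best integer $s\ge1$ equals $(1-\sqrt\sigma)^2/\mu+O(\sigma^{-1/2})$. Also
\[
 1+\lambda_s'=\frac{1-\mu-\lambda_s}{\sqrt{\mu/s}-\mu},\qquad
 \hl_s(M)=2r(\sqrt{sM}-s)+O(s^2+sM)\quad\text{if }s,M=o(r).
\]
Substitution gives the assertions about $s\ge1$.

In the definition of $\lambda_0$ we have $a^2\le1-\sigma$ and $b(1-a)\le\mu$. Thus $\lambda_0\le4\mu/\sigma$, which is negligible in (ii) and (iii). In (i), the constraint is tight and determines $b$ as a smooth function of $a$ and $\mu$, with $2b\sim\mu-a^2/(r-2)$. Every maximizer has $a\sim\sqrt{r\mu/3}$. The one-sided derivatives of $\lambda_0$ are the least and greatest values of $a/(1-a-b)$ over the maximizers.
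\end{proof}

\section{Random Cliques}\label{sec:random}

A \emph{weighted graph} $(G,x)$ consists of a finite set $V$, a symmetric function $G:V^2\to[0,1]$ with zero diagonal, and masses $x_v\ge0$. It is \emph{simple} if $G$ takes only the values $0$ and $1$. Its edges are the pairs with $G>0$. Let $\bG=1-G$, so that $\bG(v,v)=1$. For a symmetric function $P$ and vectors $y,z$, write
\[
 P(y,z)=\sum_{u,v}P(u,v)y_uz_v,\qquad P[y]=P(y,y),\qquad |y|=\sum_vy_v.
\]
In these expressions a vertex $v$ stands for the unit vector $e_v$, and \emph{a set stands for the restriction of $x$ to that set}. Products of functions are pointwise. The \emph{defect} of $v$ is $\tau_v=\bG(v,x)$, and $M=\bG[x]$.

In a fractional packing of $(G,x)$, the pair $uv$ has capacity $G(u,v)x_ux_v$. The \emph{leftover} is $\Lambda_r(G,x)=G[x]-r(r-1)\nu_r^*(G,x)$. It is continuous in $(G,x)$ and homogeneous of degree two in $x$. By duality,
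\begin{equation}\label{eq:dual}
 \Lambda_r(G,x)=\max\{(Gw)[x]:\ w\le1\text{ has nonpositive sum on the edges of every }K_r\}.
\end{equation}
Taking blow-ups in~\eqref{eq:BW} gives $r(r-1)\nu_r^*\ge|x|^2-(r-1)M$ for simple weighted graphs.

We need random cliques with controlled pair probabilities. This is a version of the realizability problem for point processes~\cite{KLS}. Fix $c\in\{1/2,1\}$, and suppose that all vertices of positive mass have defect at most one. Start with $X=\varnothing$ and $y=x$. Each vertex $v$ joins $X$ at rate $y_v$, and when it does, every $y_u$ is multiplied by $G(u,v)$. Between jumps, $\dot y_u=-c(1-\tau_u)y_u$. While the process runs, we write
\[
 \tau_u=\bG(u,y),\qquad \kappa(u,v)=\sum_sy_s\bG(s,u)\bG(s,v)\le\min\{\tau_u,\tau_v\}.
\]
The set $X$ is always a clique, and $\E y_u$ decays exponentially. Probabilities below refer to the final $X$.

Let $Z=|X|+|y|$ if $c=1$, and $Z=|X|+2|y|-\bG[y]$ if $c=1/2$, where $|X|$ counts vertices. In the first case, $Z$ has jumps $\Delta_v=1-\tau_v$ and zero drift. In the second, if the jump at $v$ removes the vector $D$, then $\Delta_v=1-2\tau_v+2\bG(D,y)-\bG[D]\in[-1,1]$. As $\bG[D]\le\bG(D,y)$, we get $\sum_vy_v\Delta_v\ge\sum_vy_v(1-\tau_v)^2=-\dot Z$, so the drift is nonnegative. Since $e^{-z-z^2}\le1-z$ for $|z|\le1/2$, the quantity $\Xi=\exp(-\beta Z-\beta^2|X|)$ is a supermartingale for $0\le\beta\le1/2$. If initially $Z\ge r+t$ with $0\le t\le r$, then $\beta=t/(2r)$ gives
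\begin{equation}\label{eq:tail}
 \Pr(|X|\le r)\le e^{-t^2/(4r)}.
\end{equation}

For distinct $u,v$, let $\mathbf1_u$ indicate $u\in X$, and put
\[
 Y_j=\mathbf1_u\mathbf1_v+j(\mathbf1_uy_v+\mathbf1_vy_u)+j^2G(u,v)y_uy_v.
\]
If only $u$ is in $X$, or if neither vertex is, the drift of $Y_j$ is respectively
\begin{equation}\label{eq:drift}
 y_v\bigl(1-jc-j(1-c)\tau_v\bigr),\qquad
 jG(u,v)y_uy_v\bigl(2-2jc-j(1-c)(\tau_u+\tau_v)+j\kappa(u,v)\bigr).
\end{equation}

\begin{lemma}\label{lem:spread}
If $2|x|-M\ge r+t$ with $0\le t\le r$, then $\nu_r^*(G,x)\ge(1-e^{-t^2/(4r)})/4$.
\end{lemma}

\begin{proof}
Replace $x$ by a maximizer of $2|y|-\bG[y]$ over $0\le y\le x$. All defects on its support are at most one. Run the process with $c=1/2$. By~\eqref{eq:drift}, $Y_2$ is a supermartingale, so $\Pr(u,v\in X)\le4G(u,v)x_ux_v$. Choose an $r$-subset of $X$ whenever one exists, divide the resulting probabilities by four, and use~\eqref{eq:tail}.
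\end{proof}

The next lemma is Montgomery's theorem~\cite{Mont} with the constant that we need in Section~\ref{sec:high}. The final correction inside copies of $K_{r+2}$ is the edge-gadget idea of~\cite{BKLMO}.

\begin{lemma}\label{lem:half}
Fix $\varepsilon>0$. If $r$ is large and every defect is at most $(1/2-\varepsilon)|x|/r$, then $\Lambda_r(G,x)=0$.
\end{lemma}

\begin{proof}
Scale so that $|x|=(1+\varepsilon)r$. Run the process with $c=1$, and between jumps also let $\dot G=-G\kappa$. Then $\dot\tau_u\le\sum_v\bG(u,v)y_v(2\tau_v-1)$, so all defects stay at most $1/2$. The extra motion cancels the term $\kappa$ in~\eqref{eq:drift}. Hence $Y_1$ is a martingale and $\Pr(u,v\in X)=G(u,v)x_ux_v$.

When $i$ of the vertices $u,v$ are outside $X$, the drift of $Y_2$ is $-iY_2/2$. Its downward jumps have total expected size at most $iY_2/2$ per unit time, and each jump of $\Xi$ lies in $[-\Xi,0]$. Thus $Y_2\Xi$ is a supermartingale. As in~\eqref{eq:tail}, we obtain $\Pr(|X|\le r+1\mid u,v\in X)\le e^{-\Omega(r)}$. Averaging over the $(r+2)$-subsets of $X$ gives a fractional $K_{r+2}$-packing that uses a fraction $1-\varepsilon_{uv}$ of each capacity, where $0\le\varepsilon_{uv}\le e^{-\Omega(r)}$.

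The incidence matrix of edges and $r$-subsets of $K_{r+2}$ is the adjacency matrix of a Kneser graph, with eigenvalues $\binom r2$, $1-r$ and $1$. The uniform decomposition of $K_{r+2}$ can therefore be perturbed to a nonnegative one with loads $1/(1-\varepsilon_{uv})$. Doing this in every copy fills all capacities.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $(G,x)$ be simple with $|x|\ge r+r^{2/3}$. Let $w\ge-1$ be symmetric, equal to $-1$ wherever $G=0$, and of nonpositive sum on every $K_r$. Let $A_1,A_2,\ldots$ be disjoint sets, and let $A(v)$ be the one containing $v$, or $\varnothing$ if there is none. If $\tau_v+|A(v)|\le1$ whenever $x_v>0$, then
\[
 w[x]-\sum_iw[A_i]\le o(1).
\]
If $x$ is supported on the neighborhood of a vertex $u$, we may add $2w(u,x)$ to the left side. If there are no sets $A_i$, we may also add $\sum_vx_v\tau_v(1-\tau_v)$.
\end{lemma}

\begin{proof}
Delete the edges inside each $A_i$, and run the process with $c=1$. Since $\mathbf1_v+y_v$ is a martingale, $\Pr(v\in X)=x_v$. For all $s,v$, the drift of $y_sy_v$ is $(\kappa(s,v)-2)y_sy_v$, so
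\[
 p(s,v):=2\E\int_0^\infty y_sy_v\,dt=x_sx_v+e(s,v),\qquad e(s,v)=\E\int_0^\infty\kappa(s,v)y_sy_v\,dt\ge0.
\]
On the remaining edges, $p(s,v)=\Pr(s,v\in X)$. Let $\mathcal O$ be the set of ordered pairs not inside a common $A_i$. The expected sum of $w$ over ordered pairs of distinct vertices of $X$ is
\[
 \sum_{\mathcal O}wp+\sum_{\mathcal O}\bG p\ge w[x]-\sum_iw[A_i]+\sum_{\mathcal O}(\bG p-e).
\]
Let $\tau_v^\circ$ be the part of the current defect $\tau_v$ outside $A(v)$. The pairs of $\mathcal O$ among the nonneighbors of $v$ have mass at most $2\tau_v^\circ\tau_v$. The last sum is therefore at least $2\E\int\sum_vy_v\tau_v^\circ(1-\tau_v)\,dt\ge0$. Defects only decrease and $p(s,v)\ge x_sx_v$, so without sets $A_i$ it is at least the initial value of $\sum_vx_v\tau_v(1-\tau_v)$. Adding $u$ to $X$ adds $2w(u,x)$ to the expectation.

The sum is nonpositive when $|X|\ge r$. Otherwise it is at most $r^2$, because the clique extends greedily to a $K_r$ and $w\ge-1$. Now apply~\eqref{eq:tail} with $t=r^{2/3}$.
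\end{proof}

\section{Proof of Theorem~\ref{thm:frac} (Intermediate Densities)}\label{sec:mid}

We choose a worst weighted counterexample and derive its optimality conditions. When $r^2\mu$ is bounded below by a constant greater than one, we show that it is a join of equal independent sets and a graph covered by Lemma~\ref{lem:half}.

\subsection{A worst counterexample}

Let $\sigma=1-r\mu$ and $\sigma_1=r^{-1/2}\log r$. For $\sigma\ge\sigma_1/2$, define
\[
 F(\mu)=\lambda(\mu)+(\log r)^{-1/4}\sqrt{\sigma_1}\,\max\{0,1-\sigma/\sigma_1\}^2.
\]
We prove that $\Lambda_r(G,x)\le|x|^2F(\mu)$ for every weighted graph with $\mu=M/|x|^2$ in this range. This implies Theorem~\ref{thm:frac}.

Suppose that it fails for infinitely many $r$. For each such $r$, bound the number of vertices by that of one counterexample, and maximize $\Lambda_r/(|x|^2F(\mu))$ under this bound. By compactness the maximum $\alpha>1$ is attained. Choose a maximizer $(G,x)$ with the fewest vertices, and then with the fewest pairs satisfying $0<G<1$. Write $n=|x|$ and $\Lambda=\Lambda_r(G,x)$. We may rescale $x$, and we pass to subsequences of $r$ without comment.

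Apply Lemma~\ref{lem:spread} with $t=2\sqrt{r\log r}$, after scaling to total mass $(r+t)/(1+\sqrt{1-(r+t)\mu})$. It gives
\[
 1-\mu-\Lambda/n^2\ge(1+\sqrt\sigma)^2/4-O\bigl(\sqrt{\sigma_1/\log r}\bigr).
\]
By Lemma~\ref{lem:curve}(iii), we have $\sigma\ge0.9\sigma_1$, so $\mu$ is interior to its range. We also have $\alpha=1+o(1)$ if $r\mu=\Omega(1)$. There are three cases:
\[
 \text{(A) } r\mu=\Omega(1);\qquad \text{(B) } r\mu\to0,\ r^2\mu\ge1+\Omega(1);\qquad \text{(C) } r^2\mu\le1+o(1).
\]

\begin{lemma}\label{lem:opt}
There are $\theta\in[\alpha F'_-(\mu),\alpha F'_+(\mu)]$ and a symmetric $w:V^2\to[-1,1/\theta]$ such that:
\begin{enumerate}
\item[(a)] $w=-1$ wherever $G<1$, the sum of $w$ on every $K_r$ is nonpositive, $\Lambda=\theta(w[x]+M)$, and $w(v,x)$ does not depend on $v$.
\item[(b)] $G$ is simple, and there is a partition $V=H\cup L$ such that every nonadjacent pair of distinct vertices has the form $u\in H$, $\ell\in L$ with $\tau_u<\tau_\ell$. Every vertex of $L$ is in such a pair.
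\end{enumerate}
\end{lemma}

\begin{proof}
Fix an optimal $w_0$ in~\eqref{eq:dual}. Vary $x$ with $|x|$ fixed, and vary $G$ within $[0,1]$ on its support. The first-order changes $(\dot M,\dot\Lambda)$ of $(M,(Gw_0)[x])$ form a convex cone. By maximality it misses the open convex set $\dot\Lambda>\alpha\max\{F'_-\dot M,F'_+\dot M\}$. Separation gives $\theta$ with $\dot\Lambda\le\theta\dot M$ for all these variations. Let $w=w_0/\theta$ on the support of $G$, and $w=-1$ elsewhere. Varying one entry of $G$, and then varying $x$, proves (a).

If $w=-1$ on all pairs of a set, then moving mass inside that set preserves $w[x]$. Any such move that preserves $M$ gives another maximizer. If $0<G(u,v)<1$, move mass from $v$ to $u$ and adjust $G(u,v)$ to preserve $M$, until $G(u,v)\in\{0,1\}$ or $v$ disappears. This contradicts our choice, so $G$ is simple. For nonadjacent $u\ne v$, the function $M$ is affine in the direction $e_u-e_v$, with slope $2(\tau_u-\tau_v)$. Hence $\tau_u\ne\tau_v$, as otherwise we could remove $v$.

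Suppose that $v$ has nonneighbors $u,\ell$ with $\tau_u<\tau_v<\tau_\ell$. There are small $s,t>0$ for which $x+t(e_v-e_\ell)-s(e_u-e_v)$ has the same $M$. This move increases $w[x]$ by $2st(1+w(u,\ell))$, so $w(u,\ell)=-1$. Then $w[x]$ is constant on the triangle of redistributions among $u,v,\ell$. Since $M$ is affine in one direction, it takes all its values on the boundary of this triangle, and we can again remove a vertex. Thus (b) holds, with $L$ the set of vertices that have a nonneighbor of smaller defect.
\end{proof}

Let $D_v=V\setminus N(v)$, so $v\in D_v$ and $|D_v|=\tau_v$. Put
\[
 f=1+w\ge0,\qquad C=-w[x]=M-\Lambda/\theta,\qquad m_v=M-\bG[N(v)]=\bG(D_v,x)+\bG(D_v,N(v)).
\]
By Lemma~\ref{lem:opt}(b), $\tau_v^2\le m_v\le M$ for $v\in H$. The next lemma compares $(G,x)$ with a weighted neighborhood.

\begin{lemma}\label{lem:link}
Scale so that $n=r-1$. Let $y\ge0$ be supported on $N(v)$, and let $G'\le G$. Put $D=x-y$, $d=|D|$, $M'=\overline{G'}[y]$, $\Lambda'=\Lambda_r(G',y)$ and $R=((G-G')f)[y]$. Then
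\[
 f[D]-\frac{2|y|}{r-2}f(v,D)-R+M'-\frac{2M'+r\Lambda'}{(r-2)\theta}
 \le\frac{r-2d}{r-2}(C-1)+\frac r{r-2}(1-d)^2.
\]
\end{lemma}

\begin{proof}
On $N(v)$, let $w'(s,t)=w(s,t)+(w(v,s)+w(v,t))/(r-2)$. This has nonpositive sum on every $K_{r-1}$, hence on every $K_r$, and is at most $r/((r-2)\theta)$. By~\eqref{eq:dual} and $w\le1/\theta$,
\[
 \frac{r\Lambda'}{(r-2)\theta}\ge(G'w')[y]\ge w[y]+M'-R+\frac2{r-2}\Bigl(|y|w(v,y)-\frac{M'}\theta\Bigr).
\]
Substitute $w[y]=-C+2dC/n-d^2+f[D]$ and $w(v,y)=-C/n+d-f(v,D)$.
\end{proof}

\subsection{Creating an independent part}

Let $h=(1-\theta w)/(1+\theta)$. Then $0\le h\le1$, $h=1$ wherever $G=0$, and $(1+\theta)h$ has average at least one on every $K_r$. In this subsection, scale $x$ so that $h(v,x)=1$ for all $v$. Put
\[
 \rho_v=1-\tau_v\ge0,\qquad \iota_v=(1-h)[D_v]\ge0,\qquad E=(Gh)[x]=\sum_vx_v\rho_v=n-M.
\]
Thus $(1+\theta)E=G[x]-\Lambda$. Since $\bG(D_v,x)\le\tau_v$ and $\bG(D_v,N(v))\le\tau_v-h[D_v]$,
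\begin{equation}\label{eq:m}
 m_v\le\tau_v^2+2\tau_v\rho_v+\iota_v.
\end{equation}

Call $v$ \emph{full} if $x_v=1$. A full vertex is adjacent to all other vertices, with $h=0$ on these edges. Let $s$ be the number of full vertices and $V_0$ the set of the others. Put $r_1=r-s$, $n_0=n-s$ and $\vartheta=n_0/(r_1-2)$. We will see that $r_1\to\infty$ in cases (A) and (B). Every $v\in H\cap V_0$ has $\rho_v>0$, because a vertex of $H$ with defect one has no nonneighbor other than itself.

\begin{lemma}\label{lem:part}
Let $v\in V_0$, let $D_v\le D\le V_0$ with $|D|\le1$, and let $0\le a\le3$. Put $n'=n-|D|+a$ and $\xi=\bG[x-D]+a^2-\mu n'^2$. If $\xi=0$, or if we are in case (A), then
\[
 h[D]+a^2-2a+2\vartheta\bigl(1-h(v,D)\bigr)\ge-\eta|\xi|,\qquad\text{where }\eta=O(1/(r\sigma)).
\]
\end{lemma}

\begin{proof}
Remove $D$, and replace $v$ by a vertex of mass $a$ adjacent to all others. Give its edges weight zero. On each remaining edge $tt'$ of $V_0$, increase $h$ by $(h(v,t)+h(v,t'))/(r_1-2)$. Every $K_r$ of the new graph contains a $K_{r_1-1}$ in $V_0\cap N(v)$. The new weight of this clique is the old weight of its union with $v$ and the full vertices. Let $E'$ be the new total edge weight and $M'=\mu n'^2+\xi$. By~\eqref{eq:dual} and the maximality of $\alpha$,
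\[
 (1+\theta)E'\ge n'^2-M'-\alpha n'^2F(M'/n'^2)\ge(1+\theta)\bigl(En'^2/n^2-\xi-\eta|\xi|\bigr).
\]
For $\xi\ne0$, the last step uses Lemma~\ref{lem:curve}(iii) on an interval of length $O(r^{-2})$. Hence $E'+M'\ge n'^2/n-\eta|\xi|\ge n+2a-2|D|-\eta|\xi|$. On the other hand, $E'+M'\le n-2|D|+h[D]+a^2+2\vartheta(1-h(v,D))$.
\end{proof}

\begin{claim}\label{clm:A}
In case (A), every vertex of $V_0$ has defect $o(1)$, $n_0=\Omega(r_1)$, and $n_0\ge r^{3/4}$.
\end{claim}

\begin{proof}
Lemma~\ref{lem:curve}(iii) gives $1/n-\mu=E/n^2\sim(\sqrt\sigma+\sigma)/r$. Hence $r-n\sim E\sim n\sqrt\sigma$. As $n_0\ge E$ and $r_1=n_0+r-n$, the last two assertions follow. Also
\[
 \omega:=1-\vartheta=\frac{r-n-2}{r_1-2}\ge\frac{\sqrt\sigma}3,\qquad\text{so}\qquad\eta=o(\omega^2).
\]
Take $D=D_v$ and $a=1$ in Lemma~\ref{lem:part}. We get
\begin{equation}\label{eq:A}
 \rho_v(2\omega-\rho_v)+\iota_v\le\eta|\xi|,\qquad \xi=\tau_v^2-m_v+O(\rho_v).
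\end{equation}
If $v\in H\cap V_0$, then $|\xi|=O(\rho_v+\iota_v)$ by~\eqref{eq:m}. Since $\rho_v>0$, this gives $\rho_v\ge(2-o(1))\omega$.

Suppose that $v\in L$ has $\rho_v\le(2-\Omega(1))\omega$, and let $\gamma=\tau_v-x_v$. Since $m_v\ge x_v\tau_v$, we have $|\xi|=O(\rho_v+\iota_v+\gamma)$. So~\eqref{eq:A} gives $\rho_v=o(\omega)$ and $\iota_v=O(\eta\gamma)$. By averaging, some $u\in D_v\cap H$ has $(1-h)(u,D_v)=O(\eta)$. As $\tau_u<\vartheta<\tau_v$, there is a vector $D_u\le D\le D_u\cup D_v$ of mass $\vartheta$. Lemma~\ref{lem:part} at $u$, with $a=1$, gives $-\omega^2\ge-O(\eta)$, a contradiction.

Thus $\rho_v\ge(2-o(1))\omega$ throughout $V_0$. Summing gives $E\ge(2-o(1))\vartheta(r-n-2)$, so $\vartheta\le1/2+o(1)$. Therefore $\rho_v\ge1-o(1)$ on $V_0$.
\end{proof}

\begin{claim}\label{clm:B}
The conclusions of Claim~\ref{clm:A} also hold in case (B).
\end{claim}

\begin{proof}
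First scale so that $n=r-1$. Then $M=o(r)$. Write $\theta=\alpha r/c_0$, where $c_0$ has a limit in $[1,1+\sqrt2]$. By~\eqref{eq:BW}, $\Lambda\le rM$, so $\alpha=O(1)$ and $c:=h(v,x)=c_0/\alpha+o(1)$. Defects are at most $c$, and~\eqref{eq:m} gives $m_v\le\tau_v(2c-\tau_v)+f[D_v]$. For $D_v\le D\le x$ of bounded mass, take $G'=G$ in Lemma~\ref{lem:link}. Maximality gives $\Lambda'\le\alpha\hl(M')+O(M)$, and hence
\begin{equation}\label{eq:B}
 d(2-d)+f[D]-2f(v,D)\le M-M'-\frac{c_0}r\bigl(\hl(M)-\hl(M')\bigr)+o(1).
\end{equation}

We show that no defect $\tau_v$ has a limit $\tau\in(0,1]$. Let $m=m_v-f[D_v]$. Taking $D=D_v$ and passing to the limit gives
\[
 \tau(2-\tau)\le m-\frac{c_0}r\bigl(\hl(M)-\hl(M-m)\bigr),\qquad 0<m\le\tau(2c_0-\tau)\le(2c_0-1)\tau(2-\tau).
\]
If $M-m\ge1$, the slope of $\hl$ is at least $0.4r$, so $(2c_0-1)(1-0.4c_0)\ge1$. This is false for every $c_0$. If $M-m<1$, then $M<5$, so $c_0=\sqrt M>1$ and $\tau(2-\tau)\le\tau(2c_0-\tau)-2c_0(c_0-1)$. This gives $\tau\ge c_0$, which is also false.

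Next we show that if $\ell\in L$ and all vertices of $D_\ell\cap H$ have defect $o(1)$, then $\tau=\tau_\ell=o(1)$. Suppose not. We have $x_\ell,m_\ell=o(1)$, so~\eqref{eq:B} gives $f[D_\ell]\le\tau^2-2\tau+o(1)$ and $\tau\ge2-o(1)$. Choose $u\in D_\ell\cap H$ with $f(u,D_\ell)\le f[D_\ell]/\tau+o(1)$. Apply~\eqref{eq:B} at $u$ with $D=D_u+\tau^{-1}(D_\ell\setminus D_u)$. The left side is at least $1-f[D_\ell]/\tau^2-o(1)\ge2/\tau-o(1)$, while the right side is at most $o(1)$.

Now return to the scale $h(v,x)=1$. Here $s=o(r)$, $n_0=\Theta(r)$ and $\vartheta\sim1/c$. It remains to exclude $v\in H\cap V_0$ with $\tau_v\ge\vartheta+\Omega(1)$. Take $D=D_v$ in Lemma~\ref{lem:part}, and choose $a=\tau_v+d$ so that $\xi=0$. Since $m_v\ge\tau_v^2$ and $M=o(n)$, inequality~\eqref{eq:m} allows this with $0\le d\le(1+o(1))(\rho_v+\iota_v/(2\tau_v))$. The lemma gives
\[
 2\rho_v(\tau_v-\vartheta)+\iota_v\le d(d-2\rho_v).
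\]
The left side is positive, so $d>2\rho_v$. Then $d\le(1+o(1))\iota_v/\tau_v$ and $d-2\rho_v\le(1+o(1))\iota_v/(2\tau_v)$. As $\iota_v\le\tau_v^2$, the right side is at most $\iota_v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac} (Cases (A) and (B))]
By the two claims and Lemma~\ref{lem:half}, the graph on $V_0$ has a fractional $K_{r_1}$-decomposition. If $s=0$, then $\Lambda=0$. Let $s\ge1$ and $M_0=M-s$. Every $K_{r_1}$ in $V_0$ has $h$-weight at least $\binom r2/(1+\theta)$, so
\[
 G[x]-\Lambda=(1+\theta)E\ge\frac{r(r-1)}{r_1(r_1-1)}(n_0^2-M_0).
\]
Put $d=\sqrt{sM}-s=M_0/(1+\sqrt{M/s})$. Since $d\le n_0$ and $n_0\ge1+\sqrt M$, we have $(n-\sqrt{sM})^2=(n_0-d)^2\le n_0^2-n_0d\le n_0^2-M_0$. Thus $\Lambda\le n^2\lambda_s(\mu)$, contrary to $\alpha>1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:frac} (High Densities)}\label{sec:high}

In case (C), we show that the only obstruction to a decomposition is a set of vertices of low degree. We then compare $(G,x)$ exactly with the construction for $\lambda_0$.

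Scale so that $n=r-1$. Then $M\le1+o(1)$, and $M$ may tend to zero. Lemma~\ref{lem:curve}(i) gives
\begin{equation}\label{eq:C}
 \theta\ge(1-o(1))\alpha\sqrt{M/(3r)},\qquad M/4\le C<M,\qquad \alpha\hl(M')\le\theta M'\quad(M'\le M).
\end{equation}
In particular, $M/\theta=O(\sqrt r)$.

\subsection{Two inequalities}

Put $\delta_v=e_v-D_v$, so that $1+w[\delta_v]=\tau_v(2-\tau_v)+f[D_v]$.

\begin{lemma}\label{lem:rel}
Let $\tau_v=o(r)$, and let $z\ge0$ be supported on $N(v)$ with $|z|=O(M)$. In Lemma~\ref{lem:link}, take $y=N(v)+z$ and suppose that $M'\le M$. Then
\[
 1+w[\delta_v+z]-R\le\min\{M-M',C\}+o(1+\tau_v).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=3(1+\tau_v)/r$. Continuously remove mass from vertices whose defect in $(G',y)$ exceeds $1/3$, until none remains or $M'\le(1-\varepsilon)M$. The removed mass $\zeta$ is at most $2\varepsilon M$, and $M'$ drops by $o(1)$. The left side drops by at most $2\zeta((1+|z|)/\theta+\tau_v)+\zeta^2=o(1+\tau_v)$. Now either $\Lambda'=0$ by Lemma~\ref{lem:half}, or $\Lambda'\le(1+o(1))\alpha\hl(M'/(1-\varepsilon))$ by maximality. In both cases, $\Lambda'/\theta\le\min\{\Lambda/\theta,M'\}+o(1)$. Since $f(v,D)=O(\sqrt r)$, Lemma~\ref{lem:link} reads $1+w[e_v-D]-R\le C-M'+\Lambda'/\theta+o(1+\tau_v)$.
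\end{proof}

Given $Y\subseteq N(v)$, take $z=0$ and delete the largest fraction $\kappa\le1$ of each edge in $Y$ that keeps $M'\le M$. Then $M'\ge\kappa|Y|^2$, and either $\kappa=1$ or $M'=M$. Accordingly, one of the following holds:
\begin{gather}
 f[D_v]-f[Y]+|Y|^2\le(1-\tau_v)^2+o(1+\tau_v),\label{eq:del1}\\
 \tau_v(2-\tau_v)+f[D_v]\le\kappa f[Y]+o(1+\tau_v),\qquad\kappa|Y|^2\le M.\label{eq:del2}
\end{gather}
If $|Y|\le1+o(1)$, then~\eqref{eq:del2} implies~\eqref{eq:del1}.

For $0<q\le1$, split $t\ge0$ into as many parts of size $q$ as possible and a remainder. Let $\pi_q(t)$ be the sum of their squares, so $\pi_q(t)\ge qt-q^2/4$.

\begin{lemma}\label{lem:var}
Let $U=N(u)$ and $p=\tau_u=\Omega(1)$ for some $u\in H$, or let $U=V$ and $p=0$. Let $B\subseteq U$ and $K=O(1)$ satisfy $(1+t)|B|\le K\bG[U+tB]$ for all $t\ge0$. Let $S_1,S_2\ge0$ with $S_1+S_2\le U-B$. Suppose that the defects within $U-B$ are at most $1-\Omega(1)$, and are at most $1-q+o(1)$ on the supports of the $S_i$, where $q=\Omega(1)$. Then
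\[
 C+o(1)\ge p(2-p)-K^2\bG[U]+\sum_{i:\,S_i\ne0}\frac{\pi_q(|S_i|)}{|S_i|^2}\max\{0,-w[S_i]\}.
\]
The sum may be replaced by $q\,\bG[S_1]$.
\end{lemma}

\begin{proof}
Let $y=U-B$. If $p=0$, then $w[y]\ge-C-|B|^2\ge-C-K^2\bG[U]-o(1)$. Otherwise we claim that
\begin{equation}\label{eq:base}
 w[y]+2w(u,y)=-C+1+w[\delta_u-B]+o(1)\ge-C+p(2-p)-K^2\bG[U]-o(1).
\end{equation}
We may assume $B\ne\varnothing$. Choose $t$ with $\bG[U+tB]=M$. Since $\bG[U]\le M-p^2$, we have $t=\Omega(1)$. The function $g(s)=1+w[\delta_u+sB]+s^2|B|^2$ is convex, and $g(0)\ge p(2-p)$. Lemma~\ref{lem:rel} gives $g(t)\le t^2|B|^2+o(1)$. Hence $g(-1)\ge g(0)-t|B|^2-o(1)$, and $(1+t)|B|^2\le K^2M\bG[U]$ proves~\eqref{eq:base}.

Divide each $S_i$ with $w[S_i]<0$ into scalar multiples of itself, with the masses that define $\pi_q$. Shrink these pieces by a factor $1-o(1)$. After splitting vertices into nonadjacent twins, they are disjoint sets to which Lemma~\ref{lem:blocks} applies when all masses are multiplied by $1+2r^{-1/3}$. This scaling costs $o(1)$, because $w(u,y)\le p+|B|$. The version of Lemma~\ref{lem:blocks} without sets $A_i$ gives the last assertion.
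\end{proof}

\subsection{The possible defects}

For nonadjacent $u\in H$ and $\ell\in L$, we have $D_u\cap D_\ell=\{u,\ell\}$. Write
\[
 p=\tau_u,\quad q=1-p,\quad Y=D_\ell\setminus D_u,\quad a=|D_u\setminus D_\ell|,\quad b=|Y|,\quad\gamma=b-q.
\]
Then $a<b$, $\tau_\ell-1=\gamma-a$, and
\begin{equation}\label{eq:pair}
 f[D_\ell]=f[Y]+2x_uf(u,Y),\qquad b^2-q^2+a^2-(\tau_\ell-1)^2=2\gamma(a+q).
\end{equation}
Vertices of $H$ have defect at most $\sqrt M$. Call our sequence of counterexamples \emph{critical} if the largest defect in $H$ tends to one. Otherwise we may assume that it is at most $1-\Omega(1)$.

\begin{claim}\label{clm:gap}
In the noncritical case, every vertex of $L$ has defect $o(1)$ or $\Omega(r)$.
\end{claim}

\begin{proof}
Suppose that $\ell\in L$ has defect $o(r)$, with limit $\tau\in(0,\infty]$.

Let $\tau\le1$. For any $u\in D_\ell\cap H$, apply~\eqref{eq:del1} at $u$ with $Y$, and at $\ell$ with $D_u\setminus D_\ell$. The sum gives $\gamma(a+q)\le o(1)$, so $a\le1-\tau+o(1)$. Hence $m_\ell\le\bG(D_\ell,x)+\tau(1-\tau)+o(1)$. Lemma~\ref{lem:rel} gives $m_\ell\ge\tau(2-\tau)-o(1)$, so the average defect on $D_\ell$ tends to one. This forces $x_\ell\to1$, which is impossible as $x_\ell\le\tau_u$.

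For $\tau>1$, choose $u\in D_\ell\cap H$ of largest defect. Then $m_\ell\le2p\tau_\ell$ and $b\ge\tau_\ell-p$. By Lemma~\ref{lem:rel},
\begin{equation}\label{eq:star}
 f[Y]\le\min\{(\tau_\ell-1)^2,\ \tau_\ell(\tau_\ell-2+2p)\}+o(\tau_\ell).
\end{equation}
Let $1<\tau<2$, and pass to limits. At $u$, inequality~\eqref{eq:del1} would give $b^2\le q^2+(\tau-1)^2$, although $b\ge q+(\tau-1)$. So~\eqref{eq:del2} holds, and $f[Y]\ge p(2-p)(\tau-p)^2$. The first bound in~\eqref{eq:star} gives $p(2-p)^3\le1$, hence $p\le0.17$. The second gives $\tau\ge2-2p$, so $p>0$, and also $(2-p)(\tau-p)^2\le2\tau<4$. But the left side is at least $1.83\cdot1.49^2>4$.

We now know that every defect in $L$ is $o(1)$ or at least $2-o(1)$. Let $\tau\ge2$. Apply Lemma~\ref{lem:var} with $S_1=Y$ and $S_2=0$, using $U=N(u)$ if $p=\Omega(1)$ and $U=V$ if $p\to0$. Let $B$ consist of the vertices of $U$ with defect greater than one. They form a clique in $L$, and their nonneighbors lie in $U$. Each $v\in B$ contributes at least $(1+t)x_v(2\tau_v-x_v)$ to $\bG[U+tB]$, so we may take $K=1/3+o(1)$. Also $\bG[U]\le q^2+o(1)$ by Lemma~\ref{lem:rel}. From~\eqref{eq:star} we get $-w[Y]\ge b^2-(b-q)^2-o(b)$. Since $b\ge2q-o(1)$,
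\[
 C+o(1)\ge1-\frac{10}9q^2+q^2\Bigl(1-\frac q{4b}\Bigr)\Bigl(2-\frac qb\Bigr)\ge1+\Bigl(\frac{21}{16}-\frac{10}9-o(1)\Bigr)q^2.
\]
This contradicts $C<M$.
\end{proof}

Call a vertex \emph{light} if its defect is at most $1/\log r$. The other vertices have total mass at most $M\log r$. For vectors $S_i\ge0$ on light vertices with $S_1+S_2\le x$, we have
\begin{equation}\label{eq:light}
 C+o(1)\ge\sum_{i:\,|S_i|\to\infty}\frac{\max\{0,-w[S_i]\}}{|S_i|},\qquad C+o(1)\ge\bG[S_1].
\end{equation}
In the noncritical case, use Lemma~\ref{lem:var} with $U=V$, with $B$ the set of vertices of defect $\Omega(r)$, and with $K=o(1)$. In the critical case, use $U=N(u)$ for $u\in H$ with $\tau_u\to1$, so that $\bG[U]=o(1)$. There we let $B$ consist of the vertices whose defect within $U$ exceeds $1/2$, and take $K=2$.

\begin{claim}\label{clm:huge}
If $\tau_\ell=\Omega(r)$ for some $\ell$, then $|N(\ell)|=o(r)$ and $C\le4/9+o(1)$.
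\end{claim}

\begin{proof}
Let $S_0$ be the light part of $N(\ell)$. Since $M\log r/\theta=o(r)$, we have $w(\ell,S_0)\ge\tau_\ell-o(r)$. Put $r'=r+r^{2/3}$. If $0\le S\le S_0$ is nonzero and $\bG(v,S)\le|S|/r'$ on its support, then Lemma~\ref{lem:blocks}, applied to $r'S/|S|$ and the vertex $\ell$, gives
\begin{equation}\label{eq:signal}
 -w[S]/|S|\ge2w(\ell,S)/r'-o(1).
\end{equation}

Suppose that $|N(\ell)|/r\to\beta\in(0,1)$. Then $-w[S_0]\ge(2\beta(1-\beta)-o(1))r$. Let $S'$ be the light part of $D_\ell$, and consider the form $w[sS_0+tS']/r$. It is at most $o(1)$ for $s,t\ge0$ by Lemma~\ref{lem:blocks}, and it is at least $-o(1)$ at $(1,1)$. Its diagonal coefficients are bounded by~\eqref{eq:light}. Its limit is therefore a multiple of $(s-t)^2$, so $w[S']=w[S_0]+o(r)$. Now~\eqref{eq:light} gives $C\ge2(1-\beta)+2\beta-o(1)$, a contradiction. Thus $|N(\ell)|=o(r)$.

Suppose next that $C\ge4/9$. Then $\theta r\to\infty$. Choose $0\le S\le S_0$ to maximize $|S|^2-r'\bG[S]$, so that~\eqref{eq:signal} applies unless $S=0$. As $|S|\ge\theta w(\ell,S)$, inequalities~\eqref{eq:light} and~\eqref{eq:signal} give $w(\ell,S)\le(C/2+o(1))r$. Hence $|S_0|\ge(1-o(1))\theta r$ and $|S_0|-|S|\ge(1-C/2-o(1))\theta r$. It follows that
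\[
 (1-C^2/4-o(1))\theta^2r^2\le|S_0|^2-|S|^2\le r'\bG[S_0]\le(C+o(1))r.
\]
Also $\theta=\Lambda/(M-C)$ and $\Lambda^2\ge(4-o(1))M^3/(27r)$. In the limit $M\le1\le3C$, so $(M-C)^2/M^3\le(1-C)^2$. We obtain $4-C^2\le27C(1-C)^2$, which is false on $[4/9,1]$.
\end{proof}

\subsection{The critical case}

Here the errors $o(1)$ are too large, and we return to Lemma~\ref{lem:link}.

\begin{claim}\label{clm:crit}
The critical case does not occur.
\end{claim}

\begin{proof}
Let $u\in H$ have the largest defect $p=1-q\to1$, and put $M_u=\bG[N(u)]$, so $0<M_u=o(1)$. Lemma~\ref{lem:rel} gives $C\to1$ and $f[D_u]=o(1)$. By Claim~\ref{clm:huge}, all defects are $o(r)$. Since $\Lambda/\theta=M-C=o(1)$, Lemma~\ref{lem:curve}(i) shows that $\hl(M)=\hl_1(M)$. Thus $M=(1+\varepsilon)^2$ with $\varepsilon\ge r^{-3/2}/6$, and
\[
 C\le M-\frac{\hl_1(M)}{\hl_1'(M)}=1-\psi(1+\varepsilon),\qquad\text{where }\psi(t)=\frac{r(1-t)^2}{r-2t}.
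\]
Suppose that $\tau_v\to1$, $y=N(v)$ and $M'=o(1)$ in Lemma~\ref{lem:link}. Then $\Lambda'=O(\alpha M'/\sqrt r)=O(\Lambda M')$ and $1/r=O(\Lambda)$, so
\begin{equation}\label{eq:exact}
 f[D_v]-R+\bigl(1-O(M-C)\bigr)M'\le\frac{r-2\tau_v}{r-2}\bigl(\psi(\tau_v)+C-1\bigr)\le\frac r{r-2}(1-\tau_v)^2.
\end{equation}
For $v=u$ this gives $\psi(p)>1-C\ge\psi(1+\varepsilon)$. As $p\le1+\varepsilon$, we get $q>\varepsilon$. We also get $M_u\le(1+o(1))q^2$ and $M-C=O(\chi)$, where $\chi=\varepsilon+q^2$.

The identity $M=M_u+p^2-G[D_u]+2\bG(D_u,N(u))$ now shows that $D_u\ne\{u\}$. Choose $\ell\in D_u\cap L$ with $b$ largest. Then $\bG(D_u,N(u))\le(p-x_u)b$, and the same identity gives
\[
 2(p-x_u)\gamma\ge2\varepsilon+2x_uq+(q^2-M_u)+G[D_u].
\]
Suppose that $\gamma\le o(\chi)$. Then $\chi\sim q^2$, $x_u=o(q)$, $M_u\sim q^2$ and $G[D_u]=o(q^2)$. So one vertex $\ell'\ne u$ carries all but $o(q^2)$ of the mass of $D_u$. The set $Y'=D_{\ell'}\setminus D_u$ has mass $(1+o(1))q$, and $\tau_{\ell'}=1+o(q)$. By~\eqref{eq:exact} at $\ell'$, $f[Y']=o(q^2)$. By the choice of $u$, each vertex of $Y'$ has mass at most $p-x_{\ell'}$, so $G[Y']\sim q^2$. Delete the edges of $Y'$ and apply~\eqref{eq:exact} at $u$. This gives $(2-o(1))q^2\le(1+o(1))q^2$, a contradiction. Hence $\gamma=\Omega(\chi)$.

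Let $b_0=\min\{1,b\}$. We claim that
\begin{equation}\label{eq:two}
 f[D_u]-f[Y]+b^2\le q^2+o(\gamma b_0),\qquad f[D_\ell]-f[D_u]+a^2\le(\tau_\ell-1)^2+o(\gamma b_0).
\end{equation}
If $b\to0$, apply~\eqref{eq:exact} at $u$ with the edges of $Y$ deleted, and at $\ell$ with those of $D_u\setminus D_\ell$ deleted. The errors are $O((\chi+1/r)b^2)=o(\gamma b)$, because $b=\gamma+q$ and $q/r=o(q\sqrt\varepsilon)=o(\chi)$. If $b=\Omega(1)$, the second inequality follows from~\eqref{eq:del1}. For the first, observe that vertices of $L\cap N(u)$ keep their whole defect within $N(u)$. So vertices of $Y$ have defect at most $\sqrt{M_u}$ there. Lemma~\ref{lem:var}, applied as for~\eqref{eq:light}, then gives $b^2-f[Y]\le o(b)$.

Add the two inequalities and use~\eqref{eq:pair}. We get $a+q=o(b_0)$ and $x_uf(u,Y)=o(b)$. The first inequality then gives $f[Y]\ge(1-o(1))b^2$. From $M\ge(1-q-a)^2+2x_\ell b$ we get $x_\ell\to0$, so $x_u\to1$. Put $x'=x-x_ue_u+(2/b)Y$. Since $M_u=o(b_0^2)$ and $p-x_u=o(1)$, we have $\bG[x']=o(1)$. By~\eqref{eq:dual} and maximality, $w[x']\le\Lambda_r(G,x')/\theta=o(1)$. However,
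\[
 w[x']=-C-(2-x_u)^2+\frac{4f[Y]}{b^2}-\frac{4x_uf(u,Y)}b+o(1)\ge2-o(1).\qedhere
\]
\end{proof}

\subsection{Vertices of low degree}

\begin{proof}[Proof of Theorem~\ref{thm:frac} (Case (C))]
By Claims~\ref{clm:gap} and~\ref{clm:crit}, the set $B$ of vertices with defect greater than one lies in $L$, and their defects are $\Omega(r)$. Suppose that $B$ is empty. Then every vertex with a nonneighbor other than itself has defect $o(1)$. Any other vertex has $m_v=\tau_v^2$, so Lemma~\ref{lem:rel} gives $\tau_v(1-\tau_v)\le o(1)$, and again $\tau_v=o(1)$. Lemma~\ref{lem:half} then gives $\Lambda=0$.

So $B\ne\varnothing$. By Claim~\ref{clm:huge}, $C\le4/9+o(1)$ and $b:=|B|=O(M/r)$. For $\ell\in B$ we have $(1-o(1))r=w(\ell,N(\ell))\le|N(\ell)|/\theta$, so $\theta=o(1)$. Put
\[
 x_0=x-B,\quad M_0=\bG[x_0],\quad\Psi=-(Gw)[x_0],\quad c=\frac Cn,\quad a=\frac{\theta(n-c)}{1+\theta},\quad b'=\frac\Lambda{2a}.
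\]
Then $a\sim\theta r$, $a^2\ge rM/4$ and $b'=O(M/r)$. Expanding $w[x_0]$ gives $C=M_0+\Psi+2bc-b^2+f[B]$. We will show that
\begin{equation}\label{eq:goal}
 \Sigma:=M_0+\Psi-\frac{a^2}{r-2}\ge(b'-b)(2c-b-b').
\end{equation}
This suffices, since it gives
\[
 M=C+\frac{2ab'}\theta\ge\frac{a^2}{r-2}+b'^2+2b'(n-a-b'),
\]
and hence $\Lambda=2ab'\le\hl_0(M)$, contrary to $\alpha>1$.

Outside $B$, Lemma~\ref{lem:rel} gives $\tau_v(2-\tau_v)\le4/9+o(1)$, so $\tau_v\le0.26$. If $0\le P\le G$ is symmetric and $P(v,x_0)\le0.23$ for all $v\notin B$, then Lemma~\ref{lem:half} applies to $(G-P,x_0)$. Hence $-(Pw)[x_0]\le\Psi$. In particular, $\Psi\ge0$.

Take a set $K$ of $i\in\{1,2\}$ vertices of the clique $B$, and let $j=r-i$. Let $0\le y\le1.01x_0$ be supported on their common neighborhood. Define
\[
 g_v=\frac1i\sum_{\ell\in K}w(\ell,v)-\frac{i-1}{2j}\le\frac1\theta,\qquad g(y)=\sum_vg_vy_v.
\]
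For every $K_j$ in the support of $y$, the sum of $w$ on its edges plus $i$ times the sum of $g$ on its vertices is nonpositive. By~\eqref{eq:BW}, $(G,y)$ has a fractional $K_j$-packing with loads $W(u,v)y_uy_v$, where $W\le G$ and $(1-W)[y]\le(j-1)\bG[y]$. Summing over this packing gives
\[
 -\frac1{2i}(Ww)[y]\ge\frac1{j-1}\sum_vg_vy_vW(v,y)\ge\frac{|y|g(y)}{j-1}-\frac{\bG[y]}\theta.
\]
Define $P$ by $P(u,v)x_ux_v=\kappa W(u,v)y_uy_v$, where $\kappa=\min\{1/2,\,0.23/(1.01|y|)\}$. We obtain
\begin{equation}\label{eq:pack}
 \frac{\theta|y|g(y)}{j-1}\le\bG[y]+\max\{\theta,\,2.2\theta|y|\}\Psi.
\end{equation}

First use $K=\{\ell\}$ and $y=y_\ell:=N(\ell)\setminus B$. Then $g(y)\ge(1-o(1))r$, while $M_0+\Psi\le C+b^2$. As $2.2\cdot4/9<1$, the coefficient of $\Psi$ in~\eqref{eq:pack} must be less than one. Consequently, $\theta|y_\ell|\le\min\{0.445,2M\}$. So this coefficient is at most $0.99$ whenever $y\le1.01y_\ell$. Put $A(y)=\theta(|y|+g(y))/(1+\theta)\le|y|$. Then
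\begin{equation}\label{eq:square}
 \theta|y|g(y)=A(y)^2+\bigl(|y|-A(y)\bigr)\bigl(A(y)-\theta|y|\bigr),
\end{equation}
and for $K=\{\ell\}$ we have $A(y_\ell)=a-\theta f(\ell,B)/(1+\theta)\ge a-b$.

Suppose that $B=\{\ell\}$. Then $A(y_\ell)=a$, so~\eqref{eq:pack} and~\eqref{eq:square} give $\Sigma\ge0.01\Psi+(|y_\ell|-a)a/(2r)$. Moreover,
\[
 \Lambda=\theta\bigl(2bg(y_\ell)-\Psi\bigr)=2ab-\theta\bigl(\Psi+2b(|y_\ell|-a)\bigr).
\]
Since $b=o(a/r)$, we have $0\le b-b'=O(\Sigma/r)$, and~\eqref{eq:goal} follows.

Finally, suppose that $B$ contains distinct vertices $\ell,\ell'$, and let $\beta=a/(r-2)$. For $y\le1.01y_\ell$ or $y\le1.01y_{\ell'}$, we have
\[
 \bG[y]+\Psi\ge2\beta A(y)-(j-1)\beta^2.
\]
This follows from~\eqref{eq:pack} and~\eqref{eq:square} if $A(y)\ge\theta|y|$. Otherwise $A(y)\le3M=o(a)$, and the right side is negative. Write $y_\ell=I+J$ and $y_{\ell'}=I+J'$, where $I$ is their intersection. Apply the inequality to the pairs $(K,y)$ given by
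\[
 (\{\ell,\ell'\},I),\qquad(\{\ell\},I+1.01J),\qquad(\{\ell'\},I+1.01J'),
\]
and average with weights $1/101$, $50/101$ and $50/101$. The average of $\bG[y]$ is at most $M_0$, and that of $A(y)$ is at least $a-O(M/r)$. Therefore $\Sigma\ge\beta^2/101-O(\beta M/r)=\Omega(M/r)$. The right side of~\eqref{eq:goal} is $O(M^2/r^2)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Lower Bound)]
A graph with $t_{r-1}(n)+k$ edges has $(1-\mu')n^2/2$ edges, where $\mu'=\mu+O_r(n^{-2})$. For large $n$ we have $\mu'\le1/r-r^{-3/2}\log r$, so Theorem~\ref{thm:frac} applies. Haxell and R\"odl~\cite{HR} proved that, for fixed $r$, $\nu_r^*(G)-\nu_r(G)=o(n^2)$ uniformly over all $n$-vertex graphs. The result follows from the continuity of $\lambda$.
\end{proof}

\end{document}
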